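\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Uniform asymptotics for exponential densities]{Uniform asymptotics for exponential densities and compound Poisson measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x)=e^{-m|x|}g(|x|)$ be radial decreasing on $\R^d$, $d\geq1$, with $g$ regularly varying of index $-\gamma$, $\gamma<(d+3)/2$. We find the exact asymptotics of the convolutions $f^{n\star}(x)$ and of the compound Poisson densities $p_\lambda(x)$, however $n+|x|$ or $\lambda+|x|$ tends to infinity. We also prove two-sided estimates which match up to a multiplicative constant for all $n$, all $\lambda$ and all $|x|\geq1$; for these a scaling condition on $g$ is enough. In particular, we confirm a conjecture of Baraniewicz and Kaleta, identify the constant in the exponent, and settle the borderline case $\gamma=(d+1)/2$. The results extend to infinite L\'evy measures.

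\medskip
\noindent\emph{Key-words}: radial decreasing density, compound Poisson measure, exponential decay, saddle point, local limit theorem, Wright function, L\'evy process.

\medskip
\noindent 2020 \emph{MS Classification}: 60E07, 60F10, 60G50, 60G51, 60J35.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The problem and the results}
For a non-negative function $f\in L^1(\R^d)$ let $f^{n\star}$ be its $n$-th convolution power. Apart from an atom at the origin, the compound Poisson measure with jump intensity $\lambda f$ has the density
\begin{equation}\label{eq:cp}
p_\lambda(x)=e^{-\lambda\|f\|_1}\sum_{n=1}^\infty\frac{\lambda^nf^{n\star}(x)}{n!}.
\end{equation}
The model examples for this paper are
\begin{equation}\label{eq:model}
f(x)=e^{-m|x|}|x|^{-\gamma}\qquad\text{and}\qquad f(x)=e^{-m|x|}(1\vee|x|)^{-\gamma},\qquad m>0,\ \gamma\geq0.
\end{equation}
Throughout we write
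\[
r=|x|,\qquad \rho=\frac{d+1}2-\gamma,\qquad \kappa=\Big(\frac{2\pi}{m}\Big)^{\frac{d-1}2},\qquad
\phi(\sigma,0;z)=\sum_{j=1}^\infty\frac{z^j}{j!\,\Gamma(\sigma j)}\quad(\sigma>-1);
\]
$\phi$ is the Wright (generalized Bessel) function.

If $\rho<0$, then for fixed $\lambda$ the density $p_\lambda$ behaves at infinity like a multiple of $f$, see \cite{KS19,KP22}. If $\rho\geq0$, then already $f^{2\star}/f$ is unbounded. For $\rho>0$, Baraniewicz and Kaleta \cite[Theorem 4.10]{BK} proved that
\begin{equation}\label{eq:BK}
\phi(\rho_1,0;\kappa_1\lambda r^\rho)\leq\frac{p_\lambda(x)}{e^{-\lambda\|f\|_1}e^{-mr}r^{-\frac{d+1}2}}\leq e^{M_2\lambda}\phi(\rho,0;\kappa_2\lambda r^\rho),\qquad r\geq1,\ \lambda>0,
\end{equation}
together with related bounds for $f^{n\star}$. Here $\kappa_1,\kappa_2,M_2$ are constants, $\rho_1=d-\gamma$ for the first density in \eqref{eq:model}, and $\rho_1=d$ for the second. When $d\geq2$, even the logarithms of the two sides of \eqref{eq:BK} have different orders of growth. It is conjectured in \cite{BK} that one can take $\rho_1=\rho$, at least for the first density. The problem of exact asymptotics is also raised there, and the borderline case $\rho=0$ is left aside.

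We answer these three questions, and we do so uniformly in $\lambda$ and $n$. The results fall into three parts.

\medskip\noindent
(1) \textsl{Exact asymptotics in all regimes.} Let $f(x)=e^{-m|x|}g(|x|)$ with $g$ regularly varying of index $-\gamma$, and let $\rho>-1$. Theorem \ref{th:asym} gives two asymptotic formulas. The first is the Gaussian saddle point approximation; it holds when many long jumps are used to reach $x$. The second holds when the mean number of long jumps stays bounded. It involves the Wright function or the reciprocal of the gamma function. Together they cover every way in which $\lambda+r$, or $n+r$, can tend to infinity.

\medskip\noindent
(2) \textsl{Matching two-sided estimates.} Theorem \ref{th:two} determines $p_\lambda(x)$ and $f^{n\star}(x)$ up to constant factors for all $\lambda$, all $n$ and all $r\geq1$. It requires only a scaling condition on $g$. For the densities \eqref{eq:model} with $\rho>-1$ it reads
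\begin{equation}\label{eq:intro-two}
p_\lambda(x)\asymp e^{-I}\times
\begin{cases}
\lambda r^{-\gamma}&\text{if }\lambda r^\rho\leq1,\\
(\lambda+r)^{-\frac d2}\,(1+r/\lambda)^{-\frac1{2+2\rho}}&\text{if }\lambda r^\rho\geq1,
\end{cases}
\end{equation}
where $I=\sup_{0\leq\theta<m}\big(\theta r-\lambda\int(\cosh(\theta y_1)-1)f(y)\,dy\big)$. The exponent is the same on both sides, and no factor of the type $e^{M_2\lambda}$ is lost. The latter improves on \cite{BK} also for $d=1$.

\medskip\noindent
(3) \textsl{Explicit formulas for polynomial terms.} In Section \ref{sec:appl} we obtain the following for both densities \eqref{eq:model}.
\begin{itemize}
\item The conjecture is true: \eqref{eq:BK} holds with $\rho_1=\rho$ in every dimension. Moreover, for fixed $\lambda$ and $r\to\infty$,
\[
\log\big(e^{mr}p_\lambda(x)\big)\sim\Big(1+\frac1\rho\Big)\big(\kappa\Gamma(1+\rho)\lambda r^\rho\big)^{\frac1{1+\rho}}.
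\]
\item For $0<\rho<1$ the Wright function with argument $\kappa\Gamma(\rho)\lambda r^\rho$ gives the exact asymptotics of $p_\lambda$. For $\rho=2$ we give an example in which no choice of the constant in the argument yields even the correct order.
\item In the borderline case $\rho=0$ the power of $r$ depends on $\lambda$. With a constant $c_0$ given by \eqref{eq:crho},
\[
p_\lambda(x)\sim\frac{e^{\lambda c_0}}{\kappa\,\Gamma(\kappa\lambda)}\;r^{\kappa\lambda-\frac{d+1}2}\,e^{-mr},\qquad r\to\infty.
\]
\end{itemize}
The results on $p_\lambda$ in Theorems \ref{th:asym} and \ref{th:two} do not require $f$ to be integrable at the origin. They therefore apply to all relativistic stable processes, and to isotropic Lamperti stable processes in dimensions $d\leq4$.

\subsection*{Earlier work, methods and scope}
Several special regimes of our theorems are known. For $r=O(n)$ the Gaussian formula is the classical local theorem on large deviations. For univariate gamma-like densities, saddle point approximations far in the tail go back to Daniels \cite{Da}, and were developed for sums and compound Poisson sums by Embrechts, Jensen, Maejima and Teugels \cite{EJMT} and Jensen \cite{Je}. The closest multivariate work is that of Zaigraev and Nagaev \cite{ZN}, who proved a local limit theorem for deviations of arbitrarily high order of sums of gamma-like random vectors. It overlaps with Theorem \ref{th:asym}(1) for $f^{n\star}$ with $\rho>0$, and we claim no novelty for the overlap. For fixed $n$ and $d=1$ see \cite[Theorem 4.3]{BK} and, for distribution tails, Cui, Omey, Wang and Wang \cite{COWW}. A partial treatment of the borderline case is announced in \cite{BK}; we have not seen it.

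For jump processes with exponentially decaying kernels, Chen, Kim and Kumagai \cite{CKK} gave global bounds with different constants in the two exponents. Grigor'yan, Kondratiev, Piatnitski and Zhizhina \cite{GKPZ} studied \eqref{eq:cp} for light-tailed kernels and large $\lambda$, with large deviation results on the logarithmic scale. Saddle point asymptotics and sharp bounds for subordinators are due to Grzywny, Le\.zaj and Trojan \cite{GLT}. To our knowledge, the matching estimates in the full range of parameters, the uniform description of the non-Gaussian regime in $\R^d$, and the multivariate formulas for $p_\lambda$ with $\rho\geq0$ are new.

We do not use the restricted integrals of \cite{BK}. We tilt the measure exponentially and rescale space by $R$ in the direction of $x$ and by $\sqrt R$ across it; this anisotropy is also the source of the weights found in \cite[Section 3]{BK}. We then sort configurations of jumps by their longest jump. Formula \eqref{eq:max} below is a density version of the identity of Asmussen and Kroese \cite{AK}. We combine it with truncation in the manner of Fuk and Nagaev \cite{FN}, as is usual for local large deviations, cf.\ \cite{Be}. The limit laws are built from Tweedie distributions, whose role as scaling limits of exponential families is known, see \cite{JM}. The main work is to obtain pointwise control of the densities that is uniform in all parameters.

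We do not treat $\gamma\geq(d+3)/2$. For $\gamma>(d+3)/2$ the saddle point equation has no solution when $r/\lambda$ is large, so the statements would have to take a different form.

\section{General estimates}\label{sec:general}

\subsection{Assumptions and notation}
We work with $f(x)=e^{-m|x|}g(|x|)$, where $m>0$ and $g:(0,\infty)\to(0,\infty)$, under one of the following assumptions.

\begin{itemize}
\item[\textbf{(S)}] a) $f$ is a non-increasing function of $|x|$, and $\int(1\wedge|x|^2)f(x)\,dx<\infty$;

\noindent b) there are $C\geq1$, $\beta<\frac{d+3}2$ and $\beta'\geq0$ such that
\[
C^{-1}(s'/s)^{-\beta}\leq g(s')/g(s)\leq C(s'/s)^{\beta'},\qquad 1\leq s\leq s'.
\]
\item[\textbf{(R)}] Condition (S.a) holds, and $g$ is regularly varying at infinity with index $-\gamma$, where $\gamma<\frac{d+3}2$.
\end{itemize}
By (S.a), $g$ is bounded away from $0$ and $\infty$ on compact subsets of $(0,\infty)$. Hence (S.b) extends to $s\geq s_0$ for any $s_0>0$, and (R) implies (S) by Potter's bounds \cite[Theorem 1.5.6]{BGT}. Assumption (B) of \cite{BK} implies (S) when its doubling constant is smaller than $2^{(d+3)/2}$.

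Let $P_\lambda$ be the law with characteristic function $\exp(-\lambda\int(1-\cos\xi\cdot y)f(y)\,dy)$. By \cite{Wa}, if a L\'evy density is radial and non-increasing, then this law is the sum of a possible atom at $0$ and a measure with a radial non-increasing density. We denote the density by $p_\lambda$. For $f\in L^1$ it is given by \eqref{eq:cp}, and all $f^{n\star}$ are radial non-increasing as well. For $0\leq\theta<m$ put
\[
\psi(\theta)=\int(\cosh(\theta y_1)-1)f(y)\,dy,\qquad \Phi(\theta)=\|f\|_1+\psi(\theta)=\int e^{\theta y_1}f(y)\,dy.
\]
We treat the Poisson case (P) and the convolution case (C) together, using the following dictionary. In case (C) we assume $f\in L^1$. The index $\sigma$ is used only under (R).
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
&p&t&K(\theta)&a(\theta)&\sigma\\\hline
\text{(P)}&p_\lambda&\lambda>0&\lambda\psi(\theta)&\lambda&\rho\\
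\text{(C)}&f^{n\star}&n\in\N&n\log\Phi(\theta)&n/\Phi(\theta)&\rho\wedge0
\end{array}
\]
In both cases $K'=a\psi'$, and $a$ is non-increasing. Constants $c,C$ and those implicit in $\asymp$ may depend on $d$, $f$ and explicitly fixed parameters, but never on $t$, $\theta$ or $x$.

\emph{In the rest of this section we assume \textup{(S)}, $m=1$, and $\|f\|_1=1$ in case \textup{(C)}.} Then $K\geq0$. We write $y=(y_1,y')\in\R\times\R^{d-1}$, with $y'$ omitted if $d=1$, and set
\begin{gather*}
R=\frac1{1-\theta},\qquad f_\theta(y)=e^{\theta y_1}f(y),\qquad D_Rv=(Rv_1,\sqrt R\,v'),\\
\omega(s)=s^{\frac{d+1}2}g(s),\qquad \mu=\mu(\theta)=a(\theta)\,\omega(R).
\end{gather*}
Note that $\det D_R=R^{(d+1)/2}$. By (S.b) there are $\beta_0\in(0,1)$ and $\beta_1>0$ such that
\begin{equation}\label{eq:omega}
\omega(s)\leq C\,\omega(s')\max\big\{(s/s')^{-\beta_0},(s/s')^{\beta_1}\big\},\qquad s,s'\geq1.
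\end{equation}
In particular, $\omega(s)\geq cs^{-\beta_0}$ for $s\geq1$.

\subsection{Tilted measures and their moments}
Under $\PP$, let $\Pi$ be a Poisson point process with intensity $\lambda f$ in case (P), and a collection of $n$ independent points with density $f$ in case (C). Let
\[
X=\lim_{k\to\infty}\sum_{Y\in\Pi,\ |Y|>1/k}Y,\qquad M=\max_{Y\in\Pi}|Y|\quad(\max\emptyset=0).
\]
No compensation is needed because $f$ is symmetric, and $X$ has density $p$ on $\R^d\setminus\{0\}$. Define $d\PP_\theta=e^{\theta X_1-K(\theta)}d\PP$. Under $\PP_\theta$, the process $\Pi$ is Poisson with intensity $\lambda f_\theta$ in case (P), see \cite[Section 33]{Sa}, and consists of $n$ independent points with density $f_\theta/\Phi(\theta)$ in case (C). Thus its intensity is $af_\theta$ in both cases. Off the origin, $X$ has the density
\begin{equation}\label{eq:tilt}
q(z)=e^{\theta z_1-K(\theta)}p(z).
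\end{equation}
By rotational invariance,
\begin{equation}\label{eq:mgf}
\log\E_\theta e^{\xi\cdot X}=K(|\theta e_1+\xi|)-K(\theta),\qquad|\theta e_1+\xi|<1.
\end{equation}
So for $\theta>0$ the mean of $X$ is $K'(\theta)e_1$, and its covariance matrix is diagonal with entries $K''(\theta),K'(\theta)/\theta,\dots,K'(\theta)/\theta$.

Since $p$ is radially monotone, \eqref{eq:tilt} shows that \emph{a continuous upper or lower bound for $q$ which holds almost everywhere near a point $x\neq0$ also holds at $x$}. We use this without further comment.

Let $\Pi^\circ$ be a copy of $\Pi$ in case (P), and let it consist of $n-1$ instead of $n$ points in case (C). Quantities computed from $\Pi^\circ$ carry the superscript $\circ$. Mecke's formula \cite[Theorem 4.1]{LP} in case (P), and exchangeability in case (C), give
\[
\E_\theta\sum_{Y\in\Pi}H(Y,\Pi\setminus\{Y\})=a\int\E_\theta H(y,\Pi^\circ)f_\theta(y)\,dy,\qquad H\geq0.
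\]
We apply this to the almost surely unique longest point. It follows that for Borel $E\subset(0,\infty)$ the measure $\PP_\theta(X\in\cdot\,,\,M\in E)$ has the density
\begin{equation}\label{eq:max}
z\mapsto a\,\E_\theta\big[f_\theta(z-X^\circ);\ |z-X^\circ|>M^\circ,\ |z-X^\circ|\in E\big].
\end{equation}

We need three elementary facts. First, $|y|-\theta y_1=|y|/R+\theta(|y|-y_1)$, and $|y|-\theta y_1\geq|y|/2$ for $\theta\leq1/2$. Hence
\begin{equation}\label{eq:ftheta}
g(|y|)\,e^{-\frac{|y|}R-(|y|-y_1)}\leq f_\theta(y)\leq g(|y|)\,e^{-\frac{|y|}{4R}-\frac{|y|-y_1}8}.
\end{equation}
Second, $(|y|-y_1)(|y|+y_1)=|y'|^2$. Let $U=\{v:1<v_1<2,\ |v'|<1\}$. On $D_RU$ we have $R<|y|<3R$ and $|y|-y_1\leq1/2$, so
\begin{equation}\label{eq:U}
f_\theta(y)\geq c\,g(R),\qquad y\in D_RU.
\end{equation}
Third, let $\varsigma$ be the surface measure. If $|y|=s$ and $\varphi$ is the angle between $y$ and $e_1$, then $s-y_1\geq2s\varphi^2/\pi^2$ and $|y'|\leq s\varphi$. Integrating in $\varphi$ we get
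\begin{equation}\label{eq:sphere}
\int_{|y|=s}|y'|^je^{-(s-y_1)/8}\,d\varsigma(y)\leq Cs^{\frac{d-1+j}2},\qquad s\geq1,\ 0\leq j\leq3.
\end{equation}

\begin{lemma}\label{lem:mom}
The following statements hold.
\begin{itemize}
\item[(a)] $a\int|D_R^{-1}y|^jf_\theta(y)\,dy\leq C\mu$ for $j=2,3$.
\item[(b)] $K'(\theta)\asymp\theta R\mu$ and $K''(\theta)\asymp R^2\mu$ for $\theta\in(0,1)$.
\item[(c)] There is $\delta\in(0,1)$ such that for $1/2\leq\theta_1\leq\theta_2<1$ and $R_i=1/(1-\theta_i)$,
\[
(R_2/R_1)^\delta\leq K'(\theta_2)/K'(\theta_1)\leq(R_2/R_1)^{1/\delta}.
\]
\item[(d)] Under \textup{(R)}, $\psi'(\theta)\sim\kappa\Gamma(1+\rho)R\,\omega(R)$ as $\theta\to1$. The function $u\mapsto K'(1-u)/t$ does not depend on $t$ and is regularly varying at $0$ with index $-1-\sigma$. In case \textup{(C)} with $\rho>0$ it is asymptotic to $\rho/u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The integral over $|y|\leq1$ is at most $CR^{-1}\leq C\omega(R)$. By \eqref{eq:ftheta} and \eqref{eq:sphere}, the integral over $|y|>1$ is at most
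\[
C\int_1^\infty\big((s/R)^j+(s/R)^{j/2}\big)e^{-s/(4R)}\,\omega(s)\,\frac{ds}s.
\]
This is bounded by $C\omega(R)$, by \eqref{eq:omega} and $j/2>\beta_0$.

(b) For $\theta\leq1/2$ we have $\psi'(\theta)\asymp\theta$ and $R\asymp1$, which gives the first claim. Let $\theta>1/2$. The integrand in $\psi'(\theta)=\int y_1\sinh(\theta y_1)f(y)\,dy$ is non-negative. Restricting it to $D_RU$ and using \eqref{eq:U}, we get $\psi'(\theta)\geq cR\omega(R)$. By symmetry,
\begin{equation}\label{eq:psiprime}
\psi'(\theta)=O(1)+\int_{|y|>1}y_1f_\theta(y)\,dy,
\end{equation}
and, as in (a), this is at most $C+C\int_1^\infty e^{-s/(4R)}\omega(s)\,ds\leq CR\omega(R)$.

The variance $K''(\theta)$ equals $a\int y_1^2f_\theta$ in case (P), and $a\inf_{s\in\R}\int(y_1-s)^2f_\theta$ in case (C). In both cases it is at most $CR^2\mu$ by (a). By \eqref{eq:U} it is at least $a\inf_s\int_{D_RU}(y_1-s)^2f_\theta\geq cR^2\mu$.

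(c) By (b), $(\log K')'\asymp R=(\log R)'$ on $[1/2,1)$. It remains to integrate.

(d) Laplace's method gives
\[
\int_{|y|=s}y_1e^{-\theta(s-y_1)}\,d\varsigma(y)=s\,(2\pi s/\theta)^{\frac{d-1}2}\big(1+O(1/s)\big),
\]
uniformly in $s\geq1$ and $\theta\in[1/2,1]$. So \eqref{eq:psiprime} becomes
\begin{equation}\label{eq:abel}
\psi'(\theta)=O(1)+(2\pi/\theta)^{\frac{d-1}2}\int_1^\infty e^{-s/R}\omega(s)\big(1+O(1/s)\big)\,ds.
\end{equation}
As $\omega$ is regularly varying with index $\rho>-1$, the first claim follows by substituting $s=Rv$ and using dominated convergence, justified by \eqref{eq:omega}. This settles case (P). In case (C) we have $K'/n=\psi'/\Phi$ and $\Phi(1-u)=1+\int_u^1\psi'(1-v)\,dv$. By Karamata's theorem \cite[Propositions 1.5.8 and 1.5.9a]{BGT}, $\Phi(1-u)\sim u\psi'(1-u)/\rho$ if $\rho>0$, and $\Phi(1-u)$ is slowly varying if $\rho=0$. For $\rho<0$ it has a finite positive limit.
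\end{proof}

\subsection{The contribution of short jumps}
For $L\geq1$ let $q_L$ be the density of $\PP_\theta(X\in\cdot\,,\,M\leq L)$ on $\R^d\setminus\{0\}$. The next lemma is the key pointwise bound. It is important that part (a) keeps the factor $a\,g(L)$, which may be very small.

\begin{lemma}\label{lem:short}
\begin{itemize}
\item[(a)] There is $C_0$ such that, if $L\geq1$ and $h\geq C_0(1+a\omega(L))L$, then
\[
q_L(z)\leq C\,a\,g(L)\,e^{-h/(4L)}\qquad\text{for a.e.\ $z$ with }z_1\geq h.
\]
\item[(b)] For fixed $r_0>0$ we have $q_1(z)\leq Ce^{-c\mu}$ for a.e.\ $z$ with $|z|\geq r_0/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi_\ell$ be defined as $\psi$, but with integration over $|y|\leq\ell$ only. For $\ell\geq1$ and $0\leq s\leq1+1/\ell$, symmetry, \eqref{eq:sphere} and \eqref{eq:omega} give
\[
\psi_\ell'(s)\leq C+e\int_{1<|y|\leq\ell}|y|e^{y_1}f(y)\,dy\leq C+C\int_1^\ell\omega(v)\,dv\leq C\ell\,\omega(\ell).
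\]
Put $\Delta=\psi_\ell(\theta+1/\ell)-\psi_\ell(\theta)$, so that $0\leq\Delta\leq C\omega(\ell)$. The expectation $\E_\theta[e^{X_1^\circ/\ell};M^\circ\leq\ell]$ equals $\exp(\lambda\Delta-\lambda\int_{|y|>\ell}f_\theta)$ in case (P). In case (C) it is at most $(1+\Delta/\Phi(\theta))^{n-1}$. In both cases
\begin{equation}\label{eq:chernoff}
\E_\theta\big[e^{X_1^\circ/\ell};\,M^\circ\leq\ell\big]\leq e^{Ca\omega(\ell)}.
\end{equation}

(a) Consider the numbers $\ell=2^{-i}L\geq1$, $i=0,1,\dots$. By \eqref{eq:omega}, $a\ell\omega(\ell)\leq CaL\omega(L)\leq Ch/C_0$. Also $f_\theta(y)\leq g(|y|)\leq Cg(\ell)$ for $\ell/2<|y|\leq\ell$. By \eqref{eq:max} and \eqref{eq:chernoff}, the event $\{\ell/2<M\leq\ell\}$ contributes to $q_L(z)$ at most
\[
Ca\,g(\ell)\,\PP_\theta(X_1^\circ\geq h-\ell,\ M^\circ\leq\ell)\leq Ca\,g(\ell)\,e^{-h/\ell+Ca\omega(\ell)}\leq Ca\,g(L)\,2^{i\frac{d+3}2}e^{-2^ih/(2L)},
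\]
provided $C_0$ is large. Since $h\geq L$, the sum over $i$ is at most $Ca\,g(L)e^{-h/(2L)}$. What remains of $q_L$ is bounded by $q_1$.

We have $q_1(z)=e^{\theta z_1-K(\theta)}p^{(1)}(z)$, where $p^{(1)}$ is the density of $\PP(X\in\cdot\,,\,M\leq1)$ off the origin. Up to a constant factor, $p^{(1)}$ is the function $p$ built from $f\mathbf 1_{\{|y|\leq1\}}$, so it is radial non-increasing. Let $|z|\geq3$. Averaging over the unit ball centred at $(|z|-1)e_1$, we get
\[
p^{(1)}(z)\leq C\,\PP(X_1\geq|z|-2,\ M\leq1)\leq Ce^{-2|z|}\,\E\big[\cosh(2X_1)-1;\,M\leq1\big].
\]
In case (P) the last expectation is at most $e^{\lambda\psi_1(2)}-1\leq Cae^{Ca}$. In case (C) it is at most $e^{2n}$, and with $s=e^2/\Phi(\theta)=e^2a/n$ we have
\[
e^{-K(\theta)}e^{2n}=s^n\leq ns\,e^{ns}\leq Cae^{Ca}.
\]
Thus $q_1(z)\leq Cae^{Ca-|z|}$ in both cases. Finally, $a\leq CaL\omega(L)\leq Ch/C_0$ and $e^{-h/4}\leq e^{-L/4}\leq Cg(L)$. For large $C_0$ we obtain $q_1(z)\leq Cae^{-h/2}\leq Ca\,g(L)e^{-h/(4L)}$.

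(b) On the ball of radius $r_0/4$ centred at $z-r_0z/(4|z|)$ we have $q_1\geq c\,q_1(z)$, by monotonicity of $p^{(1)}$. Hence $q_1(z)\leq C\,\PP_\theta(M\leq1)\leq C\exp(-a\int_{|y|>1}f_\theta)$. Now apply \eqref{eq:U}.
\end{proof}

\subsection{The contribution of long jumps}\label{sec:long}
Fix a continuous function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. Let $\eps\in(0,1/2]$ and $L=1\vee\eps R$. Independently of each other, call the points $Y\in\Pi$ \emph{long} with probability $\chi(|Y|/L)$, and let $N$ be the number of long points. Put
\[
V=D_R^{-1}X,\qquad B(v)=\chi\big(|D_Rv|/L\big)\,\frac{f_\theta(D_Rv)}{g(R)},\qquad b=\frac{B}{\|B\|_1}.
\]
The density of $V$ off the origin is $w(v)=R^{(d+1)/2}q(D_Rv)$. We write $w=\sum_{j\geq0}w_j$, where $w_j$ corresponds to the event $\{N=j\}$.

\begin{lemma}\label{lem:long}
With constants depending on $\eps$, the following statements hold.
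\begin{itemize}
\item[(a)] $c\mathbf 1_U(v)\leq B(v)\leq Ce^{-|v|/16}$. Consequently $\|B\|_1\asymp1$, $\|b\|_\infty\leq C$ and $|\widehat b(\xi)|\leq1-c(1\wedge|\xi|^2)$.
\item[(b)] $\E_\theta N=\mu\|B\|_1$, $\PP_\theta(N\geq2)\leq C\mu^2$, and $\E_\theta s^N\leq e^{-c\mu(1-s)}$ for $s\in[0,1]$.
\item[(c)] $w_0(v)\leq R^{(d+1)/2}q_L(D_Rv)$ and $w_1(v)=\mu\,\E_\theta[B(v-V^\circ);N^\circ=0]$ a.e. For $j\geq1$, $w_j=\PP_\theta(N=j)\,b^{j\star}\star\pi_j$ with a probability measure $\pi_j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The lower bound is \eqref{eq:U}. Let $y=D_Rv$ and $s=|y|/R\geq|v_1|$. If $B(v)>0$, then $|y|\geq1/2$ and $s\geq\eps/2$, so $g(|y|)\leq Ce^{s/8}g(R)$. Moreover, $|y|-y_1\geq|v'|^2/(2s)$. By \eqref{eq:ftheta},
\[
B(v)\leq C\exp\Big(-\frac s8-\frac{|v'|^2}{16s}\Big)\leq C\exp\Big(-\frac{|v_1|}{16}-\frac{|v'|}{8}\Big).
\]
Since $b\geq c\mathbf 1_U$, we have $1-|\widehat b(\xi)|\geq c(|U|-|\widehat{\mathbf 1_U}(\xi)|)\geq c(1\wedge|\xi|^2)$.

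(b) The variable $N$ is Poisson or binomial, with mean $a\int\chi(|y|/L)f_\theta(y)\,dy=\mu\|B\|_1$.

(c) We have $\{N=0\}\subset\{M\leq L\}$, and the formula for $w_1$ is Mecke's formula for the marked points. Given $N=j$, the images of the long points under $D_R^{-1}$ are independent with density $b$, and independent of the remaining points.
\end{proof}

\section{Exact asymptotics and two-sided estimates}\label{sec:main}

We state the main results for general $m$ and $\|f\|_1$. By Lemma \ref{lem:mom}(b),(c) and rescaling, $K'$ increases from $0$ to $\infty$ on $[0,m)$. For $r=|x|\geq1$ let $\theta_x$ be the solution of $K'(\theta_x)=r$, and define
\begin{gather*}
I=\theta_xr-K(\theta_x)=\sup_{0\leq\theta<m}(\theta r-K(\theta)),\qquad
S(x)=\frac{e^{-I}}{(2\pi)^{d/2}\,K''(\theta_x)^{1/2}}\Big(\frac{\theta_x}r\Big)^{\frac{d-1}2},\\
\tau=\frac{mr(m-\theta_x)}{\theta_x},\qquad \theta_*=\Big(m-\frac1r\Big)\vee0,\qquad \zeta=\frac{K'(\theta_*)}r.
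\end{gather*}
As we shall see, $\tau$ is comparable to the mean number of long jumps under $\PP_{\theta_x}$. For $\zeta>0$ let
\[
F_\sigma(\zeta)=e^{-\zeta/\sigma}\phi(\sigma,0;\zeta/\sigma)\quad(\sigma>-1,\ \sigma\neq0),\qquad F_0(\zeta)=\frac1{\Gamma(\zeta)}.
\]
Both theorems below hold in both cases (P) and (C).

\begin{theorem}\label{th:asym}
\begin{itemize}
\item[(1)] Under \textup{(S)}, $p(x)/S(x)\to1$ as $\tau\to\infty$, uniformly in $t$ and $|x|\geq1$.
\item[(2)] Under \textup{(R)}, for every $A\geq1$,
\[
p(x)=(1+o(1))\,\kappa^{-1}\,r^{-\frac{d+1}2}\,e^{-mr+K(\theta_*)}\,F_\sigma(\zeta)\qquad\text{as }r\to\infty,
\]
uniformly over all $t$ for which $\zeta\leq A$.
\item[(3)] These regimes are exhaustive. Under \textup{(S)}, every sequence of pairs $(t,x)$ with $|x|\geq1$ and $t+|x|\to\infty$ has a subsequence along which either $\tau\to\infty$, or $r\to\infty$ and $\zeta$ is bounded.
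\end{itemize}
\end{theorem}

\begin{theorem}\label{th:two}
Assume \textup{(S)} and fix $A\geq1$. For all $t$ and all $|x|\geq1$ we have the following estimates.
\begin{itemize}
\item[(1)] If $\tau\geq1/A$, then $p(x)\asymp S(x)\asymp\tau^{-\frac d2}(m-\theta_x)^{\frac{d+1}2}e^{-I}$.
\item[(2)] If $\tau\leq A$, then $p(x)\asymp a(\theta_*)\,e^{K(\theta_*)}f(x)\asymp a(\theta_*)\,g(r)\,e^{-I}$.
\end{itemize}
\end{theorem}

The statements are unchanged when $(f,x)$ is replaced by $(m^{-d}f(\cdot/m),mx)$, except that the range of $r$ changes. In case (C) they are also unchanged when $f$ is multiplied by a constant. In the proofs we therefore use the normalisation of Section \ref{sec:general} and take $x=re_1$ with $r\geq r_0$, where $r_0>0$ is fixed. With $R_x=1/(1-\theta_x)$, Lemma \ref{lem:mom}(b) gives
\begin{equation}\label{eq:tau}
\tau=\frac r{\theta_xR_x}\asymp\mu(\theta_x),\qquad S(x)\asymp\tau^{-\frac d2}R_x^{-\frac{d+1}2}e^{-I}.
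\end{equation}

\subsection{The Gaussian regime}

\begin{proof}[Proof of Theorem \ref{th:asym}(1)]
Take a sequence of pairs $(t,x)$ with $\tau\to\infty$; we omit its index. It suffices to prove the convergence along a subsequence. Let $\theta=\theta_x$. By \eqref{eq:tau}, $\mu\to\infty$, and we may assume $\mu\geq1$. Put $v_x=D_R^{-1}x$ and $Z=\mu^{-1/2}(V-v_x)$. This vector is centred, with covariance matrix
\[
\Sigma=\operatorname{diag}\Big(\frac{K''(\theta)}{R^2\mu},\frac r{\theta R\mu},\dots,\frac r{\theta R\mu}\Big).
\]
The diagonal entries are comparable to $1$, so we may assume that $\Sigma\to\Sigma_0$, a non-singular matrix. By Lemma \ref{lem:mom}(a),
\[
a\int|\mu^{-1/2}D_R^{-1}y|^3f_\theta(y)\,dy\leq C\mu^{-1/2}\to0.
\]
Hence $Z$ converges in law to $\mathcal N(0,\Sigma_0)$. In case (P) this follows by expanding the L\'evy--Khinchine exponent to second order, and in case (C) it is Lyapunov's theorem. We now upgrade this to convergence of the density at $0$, using the decomposition of Section \ref{sec:long}.

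\emph{No long points.} If $\eps R>1$, then $\theta>1/2$ and $r\asymp R\mu$. By \eqref{eq:omega},
\[
(1+a\omega(L))L\leq C(\eps+\eps^{1-\beta_0}\mu)R\leq C\eps^{1-\beta_0}r,
\]
with $C$ independent of $\eps$. Fix $\eps$ so small that Lemma \ref{lem:short}(a) applies with $h=r/2$. It gives $w_0\leq C\mu e^{-c\mu}$ a.e.\ near $v_x$. If $\eps R\leq1$, then $L=1$ and $R$ is bounded, and the same estimate follows from Lemma \ref{lem:short}(b).

\emph{One long point.} By Lemma \ref{lem:long}, $\PP_\theta(N\leq1)\leq2\,\E_\theta2^{-N}\leq2e^{-c\mu}$. Thus $w_1\leq Ce^{-c\mu}$.

\emph{At least two long points.} Let $G(\xi)=\E_\theta[e^{i\xi\cdot Z};N\geq2]$. Since $\PP_\theta(N\leq1)\to0$, we have $G(\xi)\to e^{-\xi\cdot\Sigma_0\xi/2}$ pointwise. With $s=|\widehat b(\xi/\sqrt\mu)|$, Lemma \ref{lem:long}(c) gives $|G(\xi)|\leq\E_\theta[s^N;N\geq2]$. For $|\xi|\leq\sqrt\mu$ this is at most $e^{-c|\xi|^2}$, by Lemma \ref{lem:long}(a),(b). For $|\xi|>\sqrt\mu$ we have $s\leq s_0$ with a constant $s_0\in(0,1)$, and so
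\[
|G(\xi)|\leq(s/s_0)^2\,\E_\theta s_0^N\leq C\,|\widehat b(\xi/\sqrt\mu)|^2e^{-c\mu}.
\]
By Plancherel's theorem, the integral of the right-hand side is at most $C\mu^{d/2}e^{-c\mu}\to0$. Therefore $G$ converges in $L^1$. By Fourier inversion, $\sum_{j\geq2}w_j$ has a continuous version, and its value at $v_x$ multiplied by $\mu^{d/2}$ tends to $(2\pi)^{-d/2}(\det\Sigma_0)^{-1/2}$.

Adding the three contributions, we get $\mu^{d/2}R^{(d+1)/2}q(x)\sim(2\pi)^{-d/2}(\det\Sigma)^{-1/2}$. Since $p(x)=e^{-I}q(x)$, this says that $p(x)\sim S(x)$.
\end{proof}

\subsection{Two-sided estimates}
We need two more lemmas. The first one relates $\tau$ to $\zeta$ and deals with bounded $r$.

\begin{lemma}\label{lem:compare}
Let $A\geq1$ and $\tau\leq A$.
\begin{itemize}
\item[(a)] If $r\geq2A$, then $\theta_x\geq1/2$, $\zeta\leq A^{1/\delta}$ and $|K(\theta_*)-r+I|\leq C$. If in addition $\tau\geq1/A$, then $\zeta\asymp1$ and $R_x\asymp r$.
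\item[(b)] If $r_0\leq r\leq r_1$ for a fixed $r_1$, then $t\leq C$ and $p(x)\asymp t$. If in addition $\tau\geq1/A$, then $t\asymp1$ and $R_x\asymp1$.
\end{itemize}
\end{lemma}

\begin{proof}
Observe that $\theta_x=r/(r+\tau)$.

(a) We have $\theta_x\geq1/2$, $\theta_*\geq1/2$ and $r/R_x=\theta_x\tau\in[\tau/2,\tau]$. By Lemma \ref{lem:mom}(c), $\zeta=K'(\theta_*)/K'(\theta_x)$ lies between $(\theta_x\tau)^\delta$ and $(\theta_x\tau)^{1/\delta}$. This proves the claims about $\zeta$ and $R_x$. The definition of $I$ and convexity of $K$ give
\[
0\leq K(\theta_*)-\theta_*r+I\leq(K'(\theta_*)-r)(\theta_*-\theta_x)=(\zeta-1)(\theta_x\tau-1)\leq C,
\]
and $\theta_*r=r-1$.

(b) Here $\theta_x\geq c$, so $r_1\geq K'(\theta_x)\geq c't$. If $\tau\geq1/A$, then $R_x\asymp1$, and $t\asymp\tau\asymp1$ by \eqref{eq:tau}. It remains to estimate $p(x)$. In case (C) only finitely many $n$ occur, and each $f^{n\star}$ is positive, integrable and radially monotone. Hence $p(x)\asymp1\asymp t$.

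In case (P), monotonicity and Chebyshev's inequality give $p(x)\leq C\,\PP(|X|\geq r_0/2)\leq C\lambda$. As $\lambda$ is bounded, there is $C_1$ such that $\PP(M\leq1,|X|\leq C_1)\geq c$. Then \eqref{eq:max} with $\theta=0$ gives $p(z)\geq c\lambda$ for a.e.\ $z$ with $1<|z|-r_1-C_1<2$. By monotonicity, $p(x)\geq c\lambda$.
\end{proof}

\begin{lemma}\label{lem:few}
For every $A\geq1$ there is $r_A$ such that $p(x)\asymp a(\theta_*)e^{K(\theta_*)}f(x)$ whenever $r\geq r_A$ and $\zeta\leq A$.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Let $\theta=\theta_*$, so that $R=r$ and $\mu\asymp\zeta\leq A$. For $r\geq1/\eps$ we have $L=\eps r$ and $(1+a\omega(L))L\leq C\eps^{1-\beta_0}r$. So for all small $\eps$, Lemma \ref{lem:short}(a) applies with $h=r/2$ and yields
\begin{equation}\label{eq:w0}
w_0(v)\leq C\mu\,\eps^{-\frac{d+3}2}e^{-\frac1{8\eps}}\qquad\text{for a.e.\ $v$ with }v_1\geq1/2,
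\end{equation}
where $C$ does not depend on $\eps$. Fix one such $\eps$. By Lemma \ref{lem:long}, $\sum_{j\geq1}w_j\leq\|b\|_\infty\E_\theta N\leq C\mu$. Thus $w(e_1)\leq C\mu$, that is, $q(x)\leq Ca(\theta_*)g(r)$. Now use \eqref{eq:tilt}.

\emph{Lower bound.} Let $\theta=1-J/r$, where $J\geq2$ is a constant to be chosen and $r\geq2J$. Then $R=r/J$. Put $\eta=AJ^{-\delta}$ and assume $\eta\leq1$. By Lemma \ref{lem:mom}(c), $K'(\theta)\leq\eta r$, and so $R\mu\leq C\eta r$. The cumulant generating function of $X^\circ$ is \eqref{eq:mgf} multiplied by $1$ or by $1-1/n$. Hence Lemma \ref{lem:mom}(a),(b) gives, with $C$ independent of $J$,
\begin{gather*}
\E_\theta(X_1^\circ)^2\leq K'(\theta)^2+K''(\theta)\leq C\eta r^2,\qquad
\E_\theta|(X^\circ)'|^2\leq(d-1)K'(\theta)/\theta\leq C\eta r,\\
\PP_\theta(M^\circ>r/4)\leq\frac{16a}{r^2}\int|y|^2f_\theta(y)\,dy\leq\frac{CR^2\mu}{r^2}\leq C\eta.
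\end{gather*}
Fix $J$ so large that the event $\{|X_1^\circ|\leq r/4,\ |(X^\circ)'|\leq\sqrt r,\ M^\circ\leq r/4\}$ has probability at least $1/2$. On this event, for $|z-x|\leq1$, the vector $y=z-X^\circ$ satisfies $r/2\leq y_1\leq|y|\leq3r$ and $|y|-y_1\leq4$. In particular $|y|>M^\circ$, and $f_\theta(y)\geq c\,g(r)$ by \eqref{eq:ftheta}. By \eqref{eq:max}, $q(x)\geq c\,a(\theta)g(r)$, so $p(x)\geq c\,a(\theta)e^{K(\theta)}f(x)$. Finally, $a(\theta)\geq a(\theta_*)$ and $K(\theta)\geq K(\theta_*)-(J-1)\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two} and of Theorem \ref{th:asym}(3)]
Let $\tau\leq A$. For large $r$, Theorem \ref{th:two}(2) follows from Lemmas \ref{lem:compare}(a) and \ref{lem:few}. For bounded $r$, all three expressions in it are comparable to $t$, by Lemma \ref{lem:compare}(b) and $0\leq I\leq r$.

We turn to Theorem \ref{th:two}(1). The second comparison is \eqref{eq:tau}. By Theorem \ref{th:asym}(1) we may enlarge $A$ so that $p\asymp S$ for $\tau\geq A$. Let $1/A\leq\tau\leq A$. If $r\geq2A$, then Lemma \ref{lem:compare}(a) gives
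\[
a(\theta_*)g(r)=\mu(\theta_*)\,r^{-\frac{d+1}2}\asymp\zeta\,r^{-\frac{d+1}2}\asymp\tau^{-\frac d2}R_x^{-\frac{d+1}2},
\]
and the claim follows from part (2). If $r\leq2A$, then $p(x)\asymp1\asymp S(x)$ by Lemma \ref{lem:compare}(b).

For Theorem \ref{th:asym}(3), suppose that $\tau\leq A$ along a subsequence. Since $t+r\to\infty$, Lemma \ref{lem:compare}(b) forces $r\to\infty$ along it. Then $\zeta$ is bounded by Lemma \ref{lem:compare}(a).
\end{proof}

\subsection{The Wright regime}
For $\zeta_0\geq0$ and $\sigma>-1$, let $T\geq0$ be a random variable with
\begin{equation}\label{eq:T}
\log\E e^{sT}=\zeta_0\int_{1-s}^1u^{-1-\sigma}\,du,\qquad s<1.
\end{equation}
If $\zeta_0=0$, then $T=0$. If $\zeta_0>0$, then the law of $T$ has on $(0,\infty)$ the density
\[
u\mapsto e^{-u-\zeta_0/\sigma}\,u^{-1}\phi(\sigma,0;\zeta_0u^\sigma/\sigma)\quad(\sigma\neq0),\qquad u\mapsto e^{-u}u^{\zeta_0-1}/\Gamma(\zeta_0)\quad(\sigma=0).
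\]
For $\sigma>0$ there is also an atom at $0$, and the formula is checked by termwise integration. For $\sigma=0$ this is the gamma law. For $\sigma<0$ we use Pollard's formula \cite{Po}: for $c>0$ and $0<\alpha<1$, the law with Laplace transform $e^{-cs^\alpha}$ has the density $u^{-1}\phi(-\alpha,0;-cu^{-\alpha})$, which is strictly positive on $(0,\infty)$. In all cases the density of $T$ is continuous on $(0,\infty)$ and equals $e^{-1}F_\sigma(\zeta_0)$ at $u=1$. The function $F_\sigma$ is continuous and positive, and $F_\sigma(\zeta)\sim\zeta/\Gamma(1+\sigma)$ as $\zeta\to0$.

\begin{proof}[Proof of Theorem \ref{th:asym}(2)]
It suffices to consider sequences with $r\to\infty$ and $\zeta\to\zeta_0\in[0,A]$. Let $\theta=\theta_*$, so that $R=r$. By \eqref{eq:tilt}, $p(x)=e^{K(\theta_*)-r+1}r^{-(d+1)/2}w(e_1)$. Hence we have to prove that
\begin{equation}\label{eq:goal}
w(e_1)\sim\kappa^{-1}e^{-1}F_\sigma(\zeta).
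\end{equation}

\emph{Step 1: the limit law of $V$.} For $\xi$ in a small neighbourhood of $0$ put $s=\xi_1+|\xi'|^2/2$. Then $|\theta e_1+D_r^{-1}\xi|=1-(1-s+o(1))/r$. By \eqref{eq:mgf}, Lemma \ref{lem:mom}(d) and the uniform convergence theorem \cite[Theorem 1.5.2]{BGT},
\[
\log\E_\theta e^{\xi\cdot V}=\zeta\int_{1-s+o(1)}^1\frac{K'(1-u/r)}{K'(1-1/r)}\,du\longrightarrow\zeta_0\int_{1-s}^1u^{-1-\sigma}\,du.
\]
By \eqref{eq:T}, $V$ converges in law to $(T,\sqrt T\,W)$, where $W$ is a standard normal vector in $\R^{d-1}$ independent of $T$. If $\zeta_0>0$, the limit law has a continuous density on $\{v_1>0\}$, whose value at $e_1$ is $\kappa^{-1}e^{-1}F_\sigma(\zeta_0)$. If $\zeta_0=0$, then $V\to0$ in probability, and by the same computation so does $V^\circ$.

\emph{Step 2: the limit of $B$.} Fix a small $\eps$. We claim that $B$ converges uniformly on $\R^d$ to the uniformly continuous function
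\[
B_0(v)=\chi(v_1/\eps)\,v_1^{-\gamma}\exp\Big(-v_1-\frac{|v'|^2}{2v_1}\Big)\quad(v_1>0),\qquad B_0(v)=0\quad(v_1\leq0).
\]
By the decay in Lemma \ref{lem:long}(a), it is enough to show that $B(v^r)\to B_0(v)$ whenever $v^r\to v$. With $y=D_rv^r$ we have $|y|/r\to|v_1|$ and
\[
B(v^r)=\chi\Big(\frac{|y|}{\eps r}\Big)\,\frac{g(|y|)}{g(r)}\,e^{-|y|/r-\theta(|y|-y_1)}.
\]
If $v_1>0$, then $|y|-y_1\to|v'|^2/(2v_1)$ and $g(|y|)/g(r)\to v_1^{-\gamma}$. If $v_1=0$, the first factor eventually vanishes. If $v_1<0$, then $|y|-y_1\to\infty$ while $g(|y|)/g(r)$ stays bounded. This proves the claim.

\emph{Step 3: the case $\zeta_0>0$.} By Lemma \ref{lem:long}(c), $\sum_{j\geq1}w_j=b\star\pi$ with a measure $\pi$ of mass at most $1$. Let $O$ be the ball of radius $s<1/2$ centred at $e_1$, and let $\varpi$ be the modulus of continuity of $B_0$. By Step 2, the oscillation of $b\star\pi$ on $O$ is at most $C_\eps\varpi(2s)+o(1)$. Together with \eqref{eq:w0}, this gives
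\[
\Big|w(e_1)-\frac{\PP_\theta(V\in O)}{|O|}\Big|\leq C_\eps\varpi(2s)+C\eps^{-\frac{d+3}2}e^{-\frac1{8\eps}}+o(1).
\]
Let first $r\to\infty$, using Step 1, then $s\to0$, and finally $\eps\to0$. We obtain \eqref{eq:goal}.

\emph{Step 4: the case $\zeta_0=0$.} Here $\sigma=\rho$, because in case (C) with $\rho>0$ Lemma \ref{lem:mom}(d) gives $\zeta\sim n\rho\geq\rho$. The same lemma gives $\zeta\sim\kappa\Gamma(1+\rho)\mu$. Thus $\mu\to0$, and \eqref{eq:goal} is equivalent to $w(e_1)/\mu\to e^{-1}$.

By Lemma \ref{lem:long}, $\sum_{j\geq2}w_j\leq C_\eps\mu^2$ and $\PP_\theta(N^\circ=0)\to1$. Since $V^\circ\to0$ in probability, Step 2 and Lemma \ref{lem:long}(c) show that $w_1/\mu\to B_0$ uniformly. As $B_0(e_1)=e^{-1}$, \eqref{eq:w0} yields
\[
\limsup\big|w(e_1)/\mu-e^{-1}\big|\leq C\eps^{-\frac{d+3}2}e^{-\frac1{8\eps}}.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\section{Applications}\label{sec:appl}

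In this section $m>0$ is arbitrary, $f$ satisfies (S.a), and
\begin{equation}\label{eq:power}
g(s)=s^{-\gamma}\big(1+O(1/s)\big)\quad\text{as }s\to\infty,\qquad\rho=\frac{d+1}2-\gamma>-1.
\end{equation}
This covers both densities \eqref{eq:model}. With $R_x=m/(m-\theta_x)$, Lemma \ref{lem:mom} and \eqref{eq:tau} give, after rescaling,
\begin{equation}\label{eq:powerrel}
\tau\asymp a(\theta_x)R_x^\rho,\qquad r\asymp\theta_xR_x\tau,\qquad\psi'(m-u)\sim\kappa\Gamma(1+\rho)u^{-1-\rho}\quad(u\to0).
\end{equation}
In particular, $\psi(m-u)\sim\kappa\Gamma(\rho)u^{-\rho}$ if $\rho>0$, and $\psi(m-u)\sim\kappa\log(1/u)$ if $\rho=0$.

\subsection{Two-sided estimates for polynomial terms}

\begin{corollary}\label{cor:two}
The estimate \eqref{eq:intro-two} holds for all $\lambda>0$ and $|x|\geq1$.
\end{corollary}

\begin{proof}
By \eqref{eq:powerrel}, $\tau\asymp\lambda R_x^\rho$ and $r\asymp\lambda\theta_xR_x^{1+\rho}$. Considering $\theta_x\leq m/2$ and $\theta_x>m/2$ separately, we find that $R_x^{1+\rho}\asymp1+r/\lambda$. So $\tau\asymp(\lambda r^\rho)^{1/(1+\rho)}$ if $\lambda\leq r$, and $\tau\asymp\lambda$ if $\lambda\geq r$.

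If $\lambda r^\rho\leq1$, then $\lambda\leq r$ and $\tau\leq C$, so Theorem \ref{th:two}(2) applies. If $\lambda r^\rho\geq1$, then $\tau\geq c$, and Theorem \ref{th:two}(1) applies with
\[
\tau^{-\frac d2}R_x^{-\frac{d+1}2}\asymp\big(\lambda R_x^{1+\rho}\big)^{-\frac d2}R_x^{-\frac12}\asymp(\lambda+r)^{-\frac d2}(1+r/\lambda)^{-\frac1{2+2\rho}}.\qedhere
\]
\end{proof}

The second part of the next corollary is the conjecture of \cite{BK}.

\begin{corollary}\label{cor:conj}
Let $f\in L^1$ and $\rho>0$.
\begin{itemize}
\item[(1)] For all $n\in\N$ and $|x|\geq1$, with constants independent of $n$,
\[
f^{n\star}(x)\asymp\frac{\sqrt n}{(n+r)^{\frac{d+1}2}}\,\inf_{0\leq\theta<m}\Phi(\theta)^ne^{-\theta r}.
\]
\item[(2)] There is $\kappa_1>0$ such that the lower bound in \eqref{eq:BK} holds with $\rho_1=\rho$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $\Phi(\theta)\asymp(m-\theta)^{-\rho}$ on $[0,m)$. So \eqref{eq:powerrel} gives $\tau\asymp n$ and $R_x\asymp1+r/n$, and (1) is Theorem \ref{th:two}(1). The infimum in (1) is at least
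\[
c^ne^{-mr}\inf_{u>0}u^{-n\rho}e^{ur}=c^ne^{-mr}\Big(\frac{er}{n\rho}\Big)^{n\rho}.
\]
By Stirling's formula and $n+r\leq2nr$, there is $\kappa_1>0$ such that
\[
f^{n\star}(x)\geq\frac{\kappa_1^n}{\Gamma(n\rho)}\,r^{n\rho-\frac{d+1}2}e^{-mr},\qquad n\in\N,\ r\geq1.
\]
Inserting this into \eqref{eq:cp} proves (2).
\end{proof}

\subsection{Exact asymptotics for polynomial terms}

\begin{corollary}\label{cor:fixedn}
Let $f\in L^1$ and fix $n\in\N$. As $r\to\infty$,
\[
\frac{f^{n\star}(x)}{f(x)}\sim\kappa^{n-1}\frac{\Gamma(\rho)^n}{\Gamma(n\rho)}\,r^{(n-1)\rho}\quad\text{if }\rho>0,\qquad
\frac{f^{n\star}(x)}{f(x)}\sim n\,(\kappa\log r)^{n-1}\quad\text{if }\rho=0.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:asym}(2) with $\sigma=0$ and $e^{K(\theta_*)}=\Phi(m-1/r)^n$. If $\rho>0$, then $\Phi(m-1/r)\sim\kappa\Gamma(\rho)r^\rho$ and $\zeta\to n\rho$. If $\rho=0$, then $\Phi(m-1/r)\sim\kappa\log r$ and $F_0(\zeta)\sim\zeta\sim n/\log r$.
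\end{proof}

For $0\leq\rho<1$, \eqref{eq:abel} and \eqref{eq:power} give
\[
\psi'(m-u)=\kappa\Gamma(1+\rho)u^{-1-\rho}+O\big(u^{-\rho}+\log(1/u)\big),\qquad u\to0.
\]
The error term is integrable at $0$. Hence the following limits exist and are finite:
\begin{equation}\label{eq:crho}
c_0=\lim_{u\to0}\big(\psi(m-u)+\kappa\log u\big),\qquad c_\rho=\lim_{u\to0}\big(\psi(m-u)-\kappa\Gamma(\rho)u^{-\rho}\big)\quad(0<\rho<1).
\end{equation}
We also use Wright's asymptotic formula \cite[Theorem 2]{Wr}: for $\rho>0$,
\begin{equation}\label{eq:wright}
\phi(\rho,0;z)\sim\Big(\frac{\Lambda}{2\pi(1+\rho)}\Big)^{1/2}e^{(1+1/\rho)\Lambda}\quad\text{as }z\to\infty,\qquad\text{where }\Lambda=(\rho z)^{\frac1{1+\rho}}.
\end{equation}

\begin{corollary}\label{cor:exact}
Fix $\lambda_0>0$ and let $r\to\infty$.
\begin{itemize}
\item[(1)] If $\rho=0$, then, uniformly in $\lambda\in(0,\lambda_0]$,
\[
p_\lambda(x)\sim\frac{e^{\lambda c_0}}{\kappa\,\Gamma(\kappa\lambda)}\,r^{\kappa\lambda-\frac{d+1}2}e^{-mr}.
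\]
\item[(2)] If $0<\rho<1$, then, uniformly in $\lambda\in(0,\lambda_0]$,
\[
p_\lambda(x)\sim\kappa^{-1}e^{\lambda c_\rho}\,r^{-\frac{d+1}2}e^{-mr}\,\phi\big(\rho,0;\kappa\Gamma(\rho)\lambda r^\rho\big).
\]
\item[(3)] If $\rho>0$ and $\lambda$ is fixed, then $p_\lambda(x)\sim S(x)$ and
\[
\log\big(e^{mr}p_\lambda(x)\big)\sim\Big(1+\frac1\rho\Big)\big(\kappa\Gamma(1+\rho)\lambda r^\rho\big)^{\frac1{1+\rho}}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For $\rho=0$ we have $\zeta=\kappa\lambda(1+o(1))$ and $K(\theta_*)=\lambda(\kappa\log r+c_0)+o(1)$. So (1) follows from Theorem \ref{th:asym}(2).

Now let $\rho>0$, $z=\kappa\Gamma(\rho)\lambda r^\rho$, and let $\Lambda$ be as in \eqref{eq:wright}. It suffices to consider sequences along which $z$ is either bounded or tends to infinity. If $z$ is bounded and $\rho<1$, then $\zeta/\rho=z(1+o(1))$ and $K(\theta_*)=z+\lambda c_\rho+o(1)$. In this case (2) again follows from Theorem \ref{th:asym}(2).

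Let $z\to\infty$ and put $u_x=m-\theta_x$. Since $r/\lambda\to\infty$, we have $u_x\to0$, and \eqref{eq:powerrel} gives $\tau\sim ru_x\sim\Lambda\to\infty$. As $\psi''$ is monotone, the monotone density theorem \cite[Section 1.7.3]{BGT} gives $K''(\theta_x)\sim(1+\rho)r/u_x\sim(1+\rho)r^2/\Lambda$. By Theorem \ref{th:asym}(1),
\begin{equation}\label{eq:Sexplicit}
p_\lambda(x)\sim S(x)\sim\kappa^{-1}r^{-\frac{d+1}2}\Big(\frac\Lambda{2\pi(1+\rho)}\Big)^{1/2}e^{-I}.
\end{equation}
We have $mr-I=\lambda\psi(m-u_x)+ru_x\sim(1+1/\rho)\Lambda$, which proves (3). More precisely, $mr-I$ is the minimum of $\lambda\psi(m-u)+ru$, while $(1+1/\rho)\Lambda$ is the minimum of $\lambda\kappa\Gamma(\rho)u^{-\rho}+ru$. Both minimisers tend to $0$. If $\rho<1$, we evaluate each function at the minimiser of the other and use \eqref{eq:crho}. This gives
\[
mr-I=(1+1/\rho)\Lambda+\lambda c_\rho+o(1).
\]
Now (2) follows from \eqref{eq:Sexplicit} and \eqref{eq:wright}.
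\end{proof}

\subsection{Examples}

\begin{remark}
For larger $\rho$ the exponent $I$ cannot in general be replaced by a Wright function. Let $d=3$ and $f(x)=e^{-|x|}$, so that $\rho=2$ and $\kappa=2\pi$. Then $\Phi(\theta)=8\pi(1-\theta^2)^{-2}$, and
\[
\psi(1-u)=2\pi u^{-2}+2\pi u^{-1}+O(1).
\]
Fix $\lambda$. The two minimisers in the last proof are of order $r^{-1/3}$, so the same comparison shows that $\log(e^rp_\lambda(x))-\frac32\Lambda\asymp r^{1/3}$ for large $r$. Here $\Lambda$ is a constant multiple of $r^{2/3}$. On the other hand, $\log\phi(2,0;c\,r^2)=c'r^{2/3}+O(\log r)$ for every $c>0$. So no expression $r^{-2}e^{-r}\phi(2,0;c\,r^2)$ is comparable to $p_\lambda(x)$ at infinity.
\end{remark}

\begin{remark}
Let $0<\alpha<2$. In the following examples $f$ is not integrable, and $\lambda$ plays the role of time.
\begin{itemize}
\item[(a)] The isotropic Lamperti stable process, cf.\ \cite{CPP}, has the L\'evy density
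\[
f(x)=|x|^{1-d}e^{\ell|x|}(e^{|x|}-1)^{-1-\alpha},\qquad\ell<1+\alpha.
\]
Here $m=1+\alpha-\ell$, $\gamma=d-1$ and $\rho=(3-d)/2$. Theorem \ref{th:asym} and Corollary \ref{cor:two} apply for $d\leq4$. Dimension $3$ is the borderline case of Corollary \ref{cor:exact}(1).
\item[(b)] The L\'evy density of the relativistic $\alpha$-stable process satisfies \eqref{eq:power} with $\rho=-\alpha/2$, up to a constant factor which can be absorbed into $\lambda$. Thus \eqref{eq:intro-two} holds in every dimension, with
\[
I=\sup_{0\leq\theta<m}\big(\theta r-\lambda m^\alpha+\lambda(m^2-\theta^2)^{\alpha/2}\big).
\]
For $\alpha=1$ it becomes $p_\lambda(x)\asymp\lambda(\lambda+r)^{-1-d/2}e^{m\lambda-m\sqrt{\lambda^2+r^2}}$ for $r\geq1$, in agreement with the known closed form of this kernel.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}
\bibitem{AK} S.~Asmussen, D.~P.~Kroese, \emph{Improved algorithms for rare event simulation with heavy tails}, Adv. Appl. Probab. 38 (2006), 545--558.
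\bibitem{BK} M.~Baraniewicz, K.~Kaleta, \emph{Exponential densities and compound Poisson measures}, arXiv:2206.02258.
\bibitem{Be} Q.~Berger, \emph{Strong renewal theorems and local large deviations for multivariate random walks and renewals}, Electron. J. Probab. 24 (2019); arXiv:1807.03575.
\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, J.~L.~Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{CPP} M.~E.~Caballero, J.~C.~Pardo, J.~L.~P\'erez, \emph{On the Lamperti stable processes}, arXiv:0802.0851.
\bibitem{CKK} Z.-Q.~Chen, P.~Kim, T.~Kumagai, \emph{Global heat kernel estimates for symmetric jump processes}, Trans. Amer. Math. Soc. 363 (2011), 5021--5055.
\bibitem{COWW} Z.~Cui, E.~Omey, W.~Wang, Y.~Wang, \emph{Asymptotics of convolution with the semi-regular-variation tail and its application to risk}, arXiv:1712.01459.
\bibitem{Da} H.~E.~Daniels, \emph{Saddlepoint approximations in statistics}, Ann. Math. Statist. 25 (1954), 631--650.
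\bibitem{EJMT} P.~Embrechts, J.~L.~Jensen, M.~Maejima, J.~L.~Teugels, \emph{Approximations for compound Poisson and P\'olya processes}, Adv. Appl. Probab. 17 (1985), 623--637.
\bibitem{FN} D.~Kh.~Fuk, S.~V.~Nagaev, \emph{Probability inequalities for sums of independent random variables}, Theory Probab. Appl. 16 (1971), 643--660.
\bibitem{GKPZ} A.~Grigor'yan, Yu.~Kondratiev, A.~Piatnitski, E.~Zhizhina, \emph{Pointwise estimates for heat kernels of convolution-type operators}, Proc. Lond. Math. Soc. 117 (2018); arXiv:1707.06709.
\bibitem{GLT} T.~Grzywny, \L.~Le\.zaj, B.~Trojan, \emph{Transition densities of subordinators of positive order}, J. Inst. Math. Jussieu 22 (2023).
\bibitem{Je} J.~L.~Jensen, \emph{Uniform saddlepoint approximations}, Adv. Appl. Probab. 20 (1988), 622--634.
\bibitem{JM} B.~J{\o}rgensen, J.~R.~Mart\'inez, \emph{Tauber theory for infinitely divisible variance functions}, Bernoulli 3 (1997), 213--224.
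\bibitem{KP22} K.~Kaleta, D.~Ponikowski, \emph{On directional convolution equivalent densities}, arXiv:2109.06336.
\bibitem{KS19} K.~Kaleta, P.~Sztonyk, \emph{Spatial asymptotics at infinity for heat kernels of integro-differential operators}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1705.10992.
\bibitem{LP} G.~Last, M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{Po} H.~Pollard, \emph{The representation of $e^{-x^\lambda}$ as a Laplace integral}, Bull. Amer. Math. Soc. 52 (1946), 908--910.
\bibitem{Sa} K.~Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{Wa} T.~Watanabe, \emph{The isoperimetric inequality for isotropic unimodal L\'evy processes}, Z. Wahrsch. Verw. Gebiete 63 (1983), 487--499.
\bibitem{Wr} E.~M.~Wright, \emph{The asymptotic expansion of the generalized Bessel function}, Proc. London Math. Soc. (2) 38 (1935), 257--270.
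\bibitem{ZN} A.~Yu.~Zaigraev, A.~V.~Nagaev, \emph{Abelian theorems, limit properties of conjugate distributions, and large deviations for sums of independent random vectors}, Teor. Veroyatnost. i Primenen. 48 (2003), 701--719.
\end{thebibliography}

\end{document}
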